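\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_{p}}
\newcommand{\dvr}{\mathcal{O}}
\newcommand{\hok}{H^{1}(K,\BQ/\BZ)}
\newcommand{\fil}{\mathrm{fil}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spm}{Sp}

\begin{document}
\title{A direct comparison of Matsuda's and Abbes--Saito's
ramification filtrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

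\begin{abstract}
We give a short proof of the theorem of Abbes--Saito and Yatagawa that, for a
complete discrete valuation field of positive characteristic, Matsuda's filtration
on characters is dual to Abbes--Saito's non-logarithmic filtration. The proof
starts from the definitions of the two filtrations, and treats all primes and all
residue fields at once.
\end{abstract}

\section*{Introduction}

Let $K$ be a complete discrete valuation field of characteristic $p>0$, with an
arbitrary residue field $F_K$. Its absolute Galois group $G_K$ carries the
decreasing non-logarithmic filtration $\{G_K^r\}_{r\in\BQ_{>0}}$ of Abbes--Saito
(\cite{as1}), defined by connected components of affinoid varieties. Its character
group $\hok$ carries the increasing filtration $\{\fil'_m\hok\}_{m\ge1}$ of
Matsuda (\cite{ma}), defined by Witt vectors after Brylinski and Kato
(\cite{br}, \cite{ka}). Writing $G_K^{r+}$ for the closure of
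$\bigcup_{r'>r}G_K^{r'}$, we give a new proof of the following comparison.

\begin{thm}[{\cite[Theorem 0.1]{ya}}]
\label{main}
Let $\chi\in\hok$, $m\in\BZ_{\ge1}$, and $r\in\BQ$ with $m\le r<m+1$.
Then these three conditions are equivalent:
\begin{enumerate}
\item $\chi\in\fil'_m\hok$.
\item $\chi(G_K^{m+})=0$.
\item $\chi(G_K^{r+})=0$.
\end{enumerate}
\end{thm}

Abbes--Saito (\cite[Th\'eor\`eme 9.10]{as2}) proved this apart from the lowest
steps of the filtration, and Yatagawa (\cite{ya}) proved it in general. Both
proofs realize $K$ as a local field of a smooth variety, and embed the graded
quotients of Matsuda's filtration in spaces of differential forms. Yatagawa's proof
also uses Saito's characteristic form (\cite{sa1}), a separate construction for
$(p,m)=(2,2)$, and a limit argument for general residue fields. The shortest
earlier proof that we know is Saito's (\cite[Section 3]{sa3}). It has three inputs:
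the invariance of $G_K^r$ under tangentially dominant extensions
(\cite[Proposition 4.2.4]{sa2}), the refined conductors of Matsuda and Yatagawa,
and the theorem itself for perfect residue fields.

The proof below uses none of these results. About $G_K^r$ we need only its
definition and the fact that $G_K^{1+}$ is the wild inertia group.

The main point is the upper bound for ramification. The characters vanishing on
$G_K^r$ form a group, so it is enough to treat a Witt vector with a single non-zero
component $c\notin\dvr_K$. Whatever $F_K$ is, the corresponding extension comes
from an extension $\Fp((\varpi))$ of $\Fp((1/c))$. A homomorphism from
$\Fp((\varpi))$ to the ring of functions on the affinoid of Abbes--Saito is obtained
by lifting the one element $\varpi$, and it yields functions that separate the
connected components. For the lower bound, we deform the inclusion of $K$ in its
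completed algebraic closure over a disc, and arrive at an equation
$y^p-y=\gamma T$ with $\gamma\neq0$, which no polynomial in $T$ satisfies.

Several ingredients come from earlier work. Studying the difference of two
pull-backs of a Witt vector is the method of \cite{as2} and \cite{ya}, and Lemma
\ref{teich} is a one-variable form of \cite[Lemma 12.2]{as2}. Reduced Witt vectors
are a standard tool when $F_K$ is perfect (\cite{th}, \cite{ek}), and the
differential form in Lemma \ref{cartier} comes from Kato's refined Swan conductor
(\cite{ka}). Lifts of units are handled as in \cite[Subsection 3.2]{as1}. Lemma
\ref{extend} is an elementary analogue of one direction of Xiao's comparison of
Abbes--Saito spaces with thickening spaces (\cite[Section 4]{xi}), and moving the
coefficient field also underlies Borger's conductor (\cite{bo}). We have not found
in the literature the proof of the upper bound through $\Fp((1/c))$, which is what
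allows us to dispense with the general theory.

Section \ref{secma} describes Matsuda's filtration by generators. Section
\ref{secas} establishes the two bounds, and Section \ref{seceq} combines them.

\section{Matsuda's filtration and complements}
\label{secma}

We fix a uniformizer $\pi$ of the valuation ring $\dvr_K$. Let $C$ be the
completion of an algebraic closure of $K$, let $\bar F_K$ be its residue field, and
let $\ord$ be its valuation with $\ord(\pi)=1$. A bar over an element denotes its
residue class.

\subsection{Generators of the filtration}

As in \cite{ya}, Witt vectors of length $s$ are written $a=(a_{s-1},\ldots,a_0)$.
Let $F$ be the Frobenius, $V$ the Verschiebung, and $[c]=(c,0,\ldots,0)$. For
$0\le i<s$, let $[c]_i=V^{s-1-i}[c]$ be the vector whose component of index $i$ is
$c$ and whose other components are $0$. We use the following standard rules.
\begin{itemize}
\item[(W1)] $a=\sum_i[a_i]_i$.
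\item[(W2)] The component $(a\pm b)_i$ is the sum of $a_i\pm b_i$ and a polynomial
over $\BZ$ in the $a_j,b_j$ with $j>i$, which vanishes when these $b_j$ all vanish.
\item[(W3)] $[c]\cdot a=(ca_{s-1},c^pa_{s-2},\ldots,c^{p^{s-1}}a_0)$.
\end{itemize}

For $a\in W_s(K)$, choose $x\in W_s(K^{\mathrm{sep}})$ with $(F-1)x=a$. The
character $\delta_s(a)$ of $G_K$ is given by
\[
\delta_s(a)(\sigma)=\sigma(x)-x\in W_s(\Fp)\simeq p^{-s}\BZ/\BZ .
\]
By Artin--Schreier--Witt theory, $\delta_s$ is a homomorphism with kernel
$(F-1)W_s(K)$ onto the group of characters killed by $p^s$, and
$\delta_{s+1}\circ V=\delta_s$.

\begin{defn}[{\cite[3.1]{ma}, with the numbering of \cite{ya}}]
For $n\ge0$, let $\fil_nW_s(K)$ be the set of $a$ such that $p^i\ord(a_i)\ge-n$ for
all $i$. It is a subgroup (\cite[Proposition 1]{br}). For $m\ge1$, we set
$s'=\min\{\ord_p(m),s\}$ and
\[
\fil'_mW_s(K)=\fil_{m-1}W_s(K)+V^{s-s'}\fil_mW_{s'}(K).
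\]
The subgroup $\fil'_m\hok$ is the sum of the prime-to-$p$ part of $\hok$ and the
increasing union $\bigcup_s\delta_s(\fil'_mW_s(K))$.
\end{defn}

\begin{defn}
For $c\in K$ and $i\ge0$, we set $n=-\ord(c)$ and
\[
w_i(c)=\begin{cases}
1 & (n\le0),\\
p^in+1 & (n>0,\ p\nmid n),\\
p^in & (n>0,\ p\mid n).
\end{cases}
\]
For $a\in W_s(K)$ with $s\ge1$, we set $w(a)=\max_iw_i(a_i)$.
\end{defn}

\begin{lem}
\label{gen}
The group $\fil'_mW_s(K)$ is generated by the $[c]_i$ with $w_i(c)\le m$.
\end{lem}

\begin{proof}
By (W1), it is generated by the $[c]_i$ with $p^i\ord(c)\ge-(m-1)$, together with
those for which $p^i\ord(c)=-m$ and $i<\ord_p(m)$. When $p^i\ord(c)=-m$, the
inequality $i<\ord_p(m)$ says that $p$ divides $\ord(c)$. So these are exactly the
$[c]_i$ with $w_i(c)\le m$.
\end{proof}

\subsection{Reduced Witt vectors}

\begin{defn}
We call $a\in W_s(K)$ \textit{reduced} if none of its components has the form
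$u\pi^{-pn}$ with $n\ge1$, $u\in\dvr_K^\times$, and $\bar u\in F_K^p$.
\end{defn}

\begin{lem}
\label{red}
Every class in $W_s(K)/(F-1)W_s(K)$ contains a reduced vector.
\end{lem}

\begin{proof}
Suppose that $a_i=u\pi^{-pn}$ has the excluded form. Choose $b\in K$ with
$\ord(b)=-n$ and $\ord(a_i-b^p)>-pn$. By (W2), subtracting $(F-1)[b]_i$ from $a$
preserves $a_j$ for $j>i$ and replaces $a_i$ by $a_i-b^p+b$, which has larger
valuation. After finitely many such steps, $a_i$ no longer has the excluded form.
We do this for $i=s-1,\ldots,0$ in turn.
\end{proof}

Reducedness will be used through the next lemma.

\begin{lem}
\label{cartier}
Let $J\subset\BZ_{\ge0}$ be finite and non-empty, and let
$\xi_i\in F_K\setminus F_K^p$ for $i\in J$. Then there are a derivation $\partial$
of $F_K$ and a ring homomorphism $\theta\colon F_K\to F_K[[S]]$ such that
\[
\sum_{i\in J}\xi_i^{p^i-1}\partial(\xi_i)\ne0,\qquad
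\theta(z)\equiv z+\partial(z)S \bmod S^2\quad(z\in F_K).
\]
\end{lem}

\begin{proof}
The Cartier operator $\mathcal{C}$ is an additive map from the closed forms in
$\Omega^1_{F_K/\Fp}$ to $\Omega^1_{F_K/\Fp}$, with $\mathcal{C}(d\xi)=0$ and
$\mathcal{C}(z^p\xi^{p-1}d\xi)=z\,d\xi$. (See \cite[Theorem 7.2]{kz}; the field
$F_K$ is a filtered union of smooth $\Fp$-algebras.) For $i\ge1$, it sends the
closed form $\xi^{p^i-1}d\xi$ to $\xi^{p^{i-1}-1}d\xi$. So for
$\omega=\sum_{i\in J}\xi_i^{p^i-1}d\xi_i$ and $j=\max J$, we get
$\mathcal{C}^j(\omega)=d\xi_j$, which is non-zero because $\xi_j\notin F_K^p$.
Hence $\omega\ne0$, and a linear form not vanishing on $\omega$ gives $\partial$.

A separable field extension, such as $F_K/\Fp$, is formally smooth
(\cite[Theorem 26.9]{mt}). Thus the homomorphism $z\mapsto z+\partial(z)S$ to
$F_K[S]/(S^2)$ lifts successively to every $F_K[S]/(S^k)$, which gives $\theta$.
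\end{proof}

\section{Abbes--Saito's filtration and Witt vectors}
\label{secas}

\subsection{Abbes--Saito's filtration}
\label{ssas}

Let $L\subset K^{\mathrm{sep}}$ be a finite Galois extension of $K$. Choose
generators $z_1,\ldots,z_k$ of the $\dvr_K$-algebra $\dvr_L$, and let
$\mathfrak{a}\subset\dvr_K[Z_1,\ldots,Z_k]$ be the ideal of their relations. For
$r\in\BQ_{>0}$, the conditions
\[
\ord f(P)\ge r\qquad(f\in\mathfrak{a})
\]
define an affinoid subdomain $X^r$ of the closed unit polydisc of dimension $k$
over $C$. It is reduced, and it contains the point
$P_\sigma=(\sigma(z_1),\ldots,\sigma(z_k))$ for each $\sigma\in\Gal(L/K)$. We quote
two facts, of which the first is the defining property of $G_K^r$.

\begin{prop}[{\cite[Definition 3.4, Remark 3.5, Proposition 3.7 (1)]{as1}}]
\label{asdef}
\mbox{}
\begin{enumerate}
\item The points $P_\sigma$ and $P_\tau$ lie on the same connected component of
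$X^r$ if and only if $\sigma\tau^{-1}$ is in the image of $G_K^r$ in $\Gal(L/K)$.
\item $G_K^{1+}$ is the wild inertia subgroup of $G_K$.
\end{enumerate}
\end{prop}

\subsection{Valuation of Witt vectors}

Let $A$ be a reduced affinoid $C$-algebra. For $f\in A$, we set
$\ord(f)=\inf_{P\in\Spm A}\ord f(P)$. This corresponds to the supremum norm, for
which $A$ is complete (\cite[6.2.4, Theorem 1]{bgr}). Let $A^\circ$ be the subring
where $\ord\ge0$, and $\bar A$ its quotient by the ideal where $\ord>0$. We write
$f\equiv g\bmod\pi^r$ for $\ord(f-g)\ge r$. An element $f$ with $\ord(f-1)>0$ is a
unit of $A^\circ$. Elements of $C$ are regarded as constant functions.

\begin{lem}
\label{teich}
Let $0\le i<s$. Let $c\in C$ and $\varepsilon\in A$ satisfy $\ord(c)<0$ and
$c^{p^i}\varepsilon\in A^\circ$. Then $[c(1+\varepsilon)]_i-[c]_i$ lies in
$W_s(A^\circ)$, and its image in $W_s(\bar A)$ is
$(0,\ldots,0,\overline{c^{p^i}\varepsilon})$.
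\end{lem}

\begin{proof}
As $V$ is additive, we may take $s=i+1$. Let $q_0,\ldots,q_i$ be the components of
$[1+S]-[1]\in W_{i+1}(\BZ[S])$, read from left to right. They vanish at $S=0$, and
the ghost components give
\[
\sum_{k=0}^{j}p^kq_k^{p^{j-k}}=(1+S)^{p^j}-1 .
\]
Reducing modulo $S^2$, we find $q_j\in S+S^2\BZ[S]$. By (W3), the components of
$[c(1+\varepsilon)]-[c]$ are
\[
c^{p^j}q_j(\varepsilon)\in c^{p^j}\varepsilon\,(1+\varepsilon A^\circ)
\qquad(j=0,\ldots,i).
\]
It remains to note that $\ord(\varepsilon)>0$, and that
$\ord(c^{p^j}\varepsilon)>0$ for $j<i$.
\end{proof}

\begin{lem}
\label{solve}
Let $y\in W_s(A)$. Suppose that $b=(F-1)y$ lies in $W_s(A^\circ)$ and has image
$(0,\ldots,0,g)$ in $W_s(\bar A)$.
\begin{enumerate}
\item We have $y\in W_s(A^\circ)$ and $\bar y_0^{\,p}-\bar y_0=g$.
\item If $g=0$, the image of $y(P)$ in $W_s(\bar F_K)$ depends only on the
connected component of $P\in\Spm A$.
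\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply (W2) to $Fy=y+b$. If $y_j\in A^\circ$ for all $j>i$, then
$y_i^p-y_i\in A^\circ$, and so $y_i\in A^\circ$. Descending induction gives
$y\in W_s(A^\circ)$. The equality is the last component of
$F\bar y=\bar y+(0,\ldots,0,g)$.

(ii) Now $\ord(y_i^p-y_i)>0$ for every $i$. So the sequence $(y_i^{p^k})_k$
converges to some $\eta_i\in A^\circ$ with $\eta_i^p=\eta_i$ and
$\bar\eta_i=\bar y_i$. The function $\eta_i$ takes its values in $\Fp$, and is
therefore constant on each connected component.
\end{proof}

\subsection{Upper bound of ramification}

\begin{prop}
\label{upper}
Let $c\in K$ and $0\le i<s$. The character $\chi=\delta_s([c]_i)$ vanishes on
$G_K^r$ for every rational number $r>w_i(c)$.
\end{prop}

\begin{proof}
We may take $s=i+1$, so that $\chi=\delta_s([c])$. If $c\in\dvr_K$, then $\chi$ is
unramified and Proposition \ref{asdef} (ii) applies. So let $c=u\pi^{-n}$ with
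$n\ge1$ and $u\in\dvr_K^\times$. Then $r>2$. Choose $x$ with $(F-1)x=[c]$, set
$L=K(x)$, and let $X^r=\Spm A$ be the affinoid attached to $L$.

Set $t=1/c$ and consider the subfields $K_0=\Fp((t))\subset K$ and
$L_0=K_0(x)\subset L$. The extension $L_0/K_0$ is cyclic of $p$-power degree. Its
unique subextension of degree $p$ is given by $x_i^p-x_i=1/t$ and is ramified.
Hence $L_0/K_0$ is totally ramified, and we can write
\[
L_0=\Fp((\varpi)),\qquad t=\varpi^qh(\varpi),\qquad h\in\Fp[[S]]^\times .
\]
We shall construct a ring homomorphism $\psi\colon L_0\to A$ such that
\begin{align}
\psi(z)(P_\sigma)&=\sigma(z)\qquad(z\in L_0,\ \sigma\in\Gal(L/K)),
\label{psione}\\
\ord(\psi(t)/t-1)&>p^in. \label{psitwo}
\end{align}

For $z\in\dvr_L$, choose a polynomial in $\dvr_K[Z_1,\ldots,Z_k]$ representing $z$,
and let $\tilde z\in A^\circ$ be the function that it defines. Then
$\tilde z(P_\sigma)=\sigma(z)$. By the definition of $X^r$, the map
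$z\mapsto\tilde z$ is a homomorphism of $\dvr_K$-algebras modulo $\pi^r$. In
particular it sends units to units of $A^\circ$.

Let $\lambda$ be a uniformizer of $L$, and write $\pi=\lambda^e\alpha$ and
$\varpi=\lambda^l\beta$ with $\alpha,\beta\in\dvr_L^\times$ and $e,l\ge1$. The
equality $\pi^n=u\varpi^qh(\varpi)$ gives
\begin{equation}
\label{units}
en=lq,\qquad \alpha^n=u\beta^qh(\varpi).
\end{equation}
We set
\[
\rho=\tilde\lambda^e\tilde\alpha/\pi,\qquad \Pi=\tilde\lambda^l\tilde\beta .
\]
From $\tilde\lambda^e\tilde\alpha\equiv\pi\bmod\pi^r$, we get
$\ord(\rho-1)\ge r-1>0$. Thus $\tilde\lambda^e\in\pi(A^\circ)^\times$, so $\Pi$ is
invertible in $A$ and $\ord(\Pi)>0$. The substitution $\varpi\mapsto\Pi$ therefore
defines a continuous homomorphism $\psi\colon\Fp((\varpi))\to A$. It satisfies
(\ref{psione}) because $\Pi(P_\sigma)=\sigma(\varpi)$.

By the first equality in (\ref{units}), we have
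\[
\frac{\psi(t)}{t}=\frac{u\,\Pi^qh(\Pi)}{\pi^n}
=\rho^n\cdot\frac{u\tilde\beta^qh(\Pi)}{\tilde\alpha^n}.
\]
Since $\Pi\equiv\tilde\varpi\bmod\pi^r$ and a power of $\Pi$ is $0$ modulo $\pi^r$,
truncating $h$ shows that $h(\Pi)\equiv\widetilde{h(\varpi)}\bmod\pi^r$. By the
second equality in (\ref{units}), the last fraction is then $1$ modulo $\pi^r$, and
we have $r>p^in$. It remains to estimate $\rho^n$. If $p\nmid n$, then
\[
\ord(\rho^n-1)\ge r-1>w_i(c)-1=p^in .
\]
If $p\mid n$, then $\rho^n-1$ is a multiple of $(\rho-1)^p$ in $A^\circ$, and
$r>2$ gives
\[
\ord(\rho^n-1)\ge p(r-1)\ge r>w_i(c)=p^in .
\]
This proves (\ref{psitwo}).

Now let $y=\psi(x)-x\in W_s(A)$, so that $(F-1)y=[\psi(c)]-[c]$. By (\ref{psitwo}),
we have $\psi(c)=c(1+\varepsilon)$ with $\ord(c^{p^i}\varepsilon)>0$. By Lemma
\ref{teich} and Lemma \ref{solve}, the image of $y(P)$ in $W_s(\bar F_K)$ is
constant on each connected component of $X^r$. By (\ref{psione}), we have
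$y(P_\sigma)=\sigma(x)-x=\chi(\sigma)\in W_s(\Fp)$. If $\sigma$ is in the image of
$G_K^r$, then $P_\sigma$ and $P_1$ lie on the same component, and so
$\chi(\sigma)=0$.
\end{proof}

\subsection{Lower bound of ramification}

Let $R=C\langle T\rangle$ be the ring of functions on the closed unit disc, so that
$\bar R=\bar F_K[T]$.

\begin{defn}
A \textit{deformation of order $r$} is a ring homomorphism $\varphi\colon K\to R$
such that $\varphi(z)(0)=z$ and $\varphi(z)\equiv z\bmod\pi^r$ for all
$z\in\dvr_K$.
\end{defn}

\begin{lem}
\label{extend}
Let $r\in\BQ_{>0}$, and let $L$ be a finite Galois extension of $K$ on which
$G_K^r$ acts trivially. Then every deformation $\varphi$ of order $r$ extends to a
ring homomorphism $L\to R$.
\end{lem}

\begin{proof}
The $R$-algebra $B=R\otimes_{\varphi,K}L$ is finite \'etale of rank $N=[L:K]$, so
it is a reduced affinoid $C$-algebra. In the notation of Subsection \ref{ssas}, the
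elements $\zeta_j=1\otimes z_j$ are integral over $\varphi(\dvr_K)\subset R^\circ$,
and hence lie in $B^\circ$. For $f\in\mathfrak{a}$, let $f^\varphi$ be obtained by
applying $\varphi$ to its coefficients. Then
\[
f(\zeta)\equiv f^\varphi(\zeta)=0\mod\pi^r .
\]
So $\zeta=(\zeta_1,\ldots,\zeta_k)$ defines a morphism $\Spm B\to X^r$. For each
$\sigma\in\Gal(L/K)$, the map $g\otimes z\mapsto g(0)\sigma(z)$ is a point of
$\Spm B$ above $P_\sigma$.

By Proposition \ref{asdef} (i), the $N$ points $P_\sigma$ lie on distinct
components of $X^r$. Hence $B$ is a product of $N$ non-zero $R$-algebras. They are
projective over the domain $R$ and their ranks add up to $N$, so each has rank $1$
and equals $R$. The composition of $L\to B$ with any of the projections extends
$\varphi$.
\end{proof}

\begin{prop}
\label{lower}
Let $a\in W_s(K)$ be reduced, and suppose that $m=w(a)\ge2$. Then $\delta_s(a)$
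does not vanish on $G_K^m$.
\end{prop}

\begin{proof}
Let $I$ be the set of $i$ with $w_i(a_i)=m$. By (W1) and Proposition \ref{upper},
replacing the other components by $0$ does not change $\delta_s(a)$ on $G_K^m$. So
we may assume that $a=\sum_{i\in I}[a_i]_i$. For $i\in I$, write
$a_i=u_i\pi^{-n_i}$ with $u_i\in\dvr_K^\times$ and $n_i\ge1$. Let $J$ be the set of
$i\in I$ with $p\mid n_i$. Then $p^in_i$ equals $m$ for $i\in J$, and equals $m-1$
for $i\in I\setminus J$.

We identify $\dvr_K$ with $F_K[[\pi]]$ by choosing a coefficient field. In each of
the two cases below, we give a $\pi$-adically continuous homomorphism
$\varphi\colon\dvr_K\to F_K[T][[\pi]]\subset R^\circ$. It sends $\pi$ to a unit of
$R$, and its extension to $K$ is a deformation of order $m$. We write
$\varphi(a_i)=a_i(1+\varepsilon_i)$ for $i\in I$.

(a) Suppose that $J$ is empty. Then $I$ consists of the single index
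$i=\ord_p(m-1)$. Let $\varphi$ fix $F_K$ and send $\pi$ to $\pi+\pi^mT$. As
$2(m-1)\ge m$, we have
\[
1+\varepsilon_i=(1+\pi^{m-1}T)^{-n_i}\,\varphi(u_i)/u_i
\equiv1-n_i\pi^{m-1}T\mod\pi^m .
\]
So $a_i^{p^i}\varepsilon_i$ lies in $R^\circ$ and has the non-zero residue class
$-n_i\bar u_i^{p^i}T$.

(b) Suppose that $J$ is not empty. Since $a$ is reduced, Lemma \ref{cartier}
applies to $(\bar u_i)_{i\in J}$ and gives $\partial$ and $\theta$. Let $\varphi$
fix $\pi$ and send $z\in F_K$ to the value of $\theta(z)$ at $S=\pi^mT$. For
$i\in I$, we have
\[
\varepsilon_i=\varphi(u_i)/u_i-1
\equiv\bar u_i^{-1}\partial(\bar u_i)\,\pi^mT\mod\pi^{m+1}.
\]
So $a_i^{p^i}\varepsilon_i$ lies in $R^\circ$. Its residue class is
$\bar u_i^{p^i-1}\partial(\bar u_i)T$ if $i\in J$, and $0$ otherwise. The sum of
these classes is non-zero by the choice of $\partial$.

In both cases, Lemma \ref{teich} shows that
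$\varphi(a)-a=\sum_{i\in I}([\varphi(a_i)]_i-[a_i]_i)$ lies in $W_s(R^\circ)$ and
has image $(0,\ldots,0,\gamma T)$ for some $\gamma\in F_K^\times$.

Assume that $\delta_s(a)$ vanishes on $G_K^m$, and choose $x$ with $(F-1)x=a$. By
Lemma \ref{extend}, $\varphi$ extends to $K(x)$. Then $y=\varphi(x)-x\in W_s(R)$
satisfies $(F-1)y=\varphi(a)-a$, and Lemma \ref{solve} (i) gives
\[
\bar y_0^{\,p}-\bar y_0=\gamma T\qquad\text{in }\bar F_K[T].
\]
This is impossible, since the left side is constant or has degree at least $p$.
\end{proof}

The case $(p,m)=(2,2)$ is exceptional in \cite{ma} and \cite{ya}. In the present
terms, the reason is that $\pi\mapsto\pi+\pi^2T$ produces a term in $T^2$ from a
component $u\pi^{-2}$. No such term appears above, because $\pi$ is kept fixed
whenever such a component is present.

\section{Equality of the filtrations}
\label{seceq}

The two bounds determine the ramification of a character from any reduced
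representative.

\begin{thm}
\label{cond}
Let $a\in W_s(K)$ be reduced and let $r>1$ be rational. Then $\delta_s(a)$ vanishes
on $G_K^r$ if and only if $r>w(a)$.
\end{thm}

\begin{proof}
If $r>w(a)$, apply Proposition \ref{upper} to each term of (W1). If $r\le w(a)$,
then $w(a)\ge2$ and $G_K^{w(a)}\subset G_K^r$, so Proposition \ref{lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{asdef} (ii), characters of order prime to $p$ vanish on
$G_K^{1+}$, and so they satisfy all three conditions. Each condition defines a
subgroup of $\hok$. We may therefore assume that $\chi$ has $p$-power order.

Suppose that (i) holds. By Lemma \ref{gen}, $\chi$ is a sum of characters
$\pm\delta_s([c]_i)$ with $w_i(c)\le m$. By Proposition \ref{upper}, it vanishes on
$G_K^{r'}$ for all $r'>m$. Its kernel is closed, so (ii) holds.

Condition (ii) implies (iii) because $G_K^{r+}\subset G_K^{m+}$.

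Suppose that (iii) holds. By Lemma \ref{red}, we can write $\chi=\delta_s(a)$ with
$a$ reduced. Since $G_K^{m+1}\subset G_K^{r+}$, Theorem \ref{cond} gives
$w(a)<m+1$, that is, $w(a)\le m$. By (W1) and Lemma \ref{gen}, we get
$a\in\fil'_mW_s(K)$, which proves (i).
\end{proof}

\end{document}
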